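\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Products and covering numbers]{Products and covering numbers for characters of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A linear program on the boxes of Young diagrams determines, up to a factor $C^k$, the least number of rows of a constituent of any product of $k$ irreducible characters of $S_n$. This describes the constituents of every Kronecker product up to a bounded error. It also yields a formula for the covering number of every nonlinear $\chi_\lambda\in\Irr(S_n)$, with relative error $\eps$ and additive error $O_\eps(n/r)$, where $r=n-\max(\lambda_1,\lambda_1')$.
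\end{abstract}
\maketitle

\section{Introduction}
Write $c(\varphi)$ for the set of irreducible constituents of a character $\varphi$ of $S_n$, and $\chi_\lambda$ for the irreducible character labeled by a partition $\lambda$. When $n>4$ and $\chi\in\Irr(S_n)$ is nonlinear, there is a least $k$ with
\[c(\chi^k)=\Irr(S_n).\]
This is the \emph{covering number} $e(\chi)$.

Miller \cite{Mi} proved that the largest covering number is $n-1$, and pointed out that hardly any of the individual numbers are known. Sellke \cite{Se} found their order of magnitude, as conjectured by Liebeck, Shalev and Tiep \cite{LST}:
\begin{equation}\label{sellke}
 e(\chi)\asymp \frac{n\log n}{\log\chi(1)}.
\end{equation}
Exact values are known for special shapes, such as certain hooks and two-row partitions \cite{KV} and, by the recent proof of Saxl's conjecture \cite{OA}, the staircases. The obstacle in general is the lack of a description of $c(\chi_\lambda\chi_\mu)$. Membership in this set is NP-hard to decide \cite{IMW}, and sufficient conditions such as those in \cite{LS,Sl} concern special families of shapes. In this paper we describe the constituents of all products up to a bounded error, and then apply the description to covering numbers.

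Let $\lambda^1,\ldots,\lambda^k$ be partitions of $n$. A \emph{coupling} is a random tuple $(B_1,\ldots,B_k)$ in which each $B_i$ is uniformly distributed on the boxes of $\lambda^i$. For $S\subseteq\{1,\ldots,k\}$, let $W_S$ be the tuple whose $i$th entry is the column of $B_i$ if $i\in S$ and the row of $B_i$ if $i\notin S$. Put
\begin{equation}
 \Delta(\lambda^1,\ldots,\lambda^k)=\min_{\text{couplings}}\ \max_{|S|\text{ odd}}\ \max_z\ n\,\bP(W_S=z).
\end{equation}
For fixed $k$, this is the value of a linear program of size polynomial in $n$. Let $\ell(\nu)$ be the number of rows of $\nu$, and put
\[\ell(\varphi)=\min\{\ell(\nu):\chi_\nu\in c(\varphi)\}.\]
Thus $\chi_\nu\in c(\chi_\lambda\chi_\mu)$ exactly when $\ell(\chi_\lambda\chi_\mu\chi_\nu)=1$.

\begin{theorem}\label{products}
There is an absolute constant $C$ such that, for all partitions $\lambda^1,\ldots,\lambda^k$ of $n$, the number $\Delta=\Delta(\lambda^1,\ldots,\lambda^k)$ satisfies
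\[\Delta\leq \ell(\chi_{\lambda^1}\cdots\chi_{\lambda^k})\leq C^k\max(1,\Delta).\]
\end{theorem}

For example, for three rectangles with $a$, $b$ and $d$ rows, independent boxes are optimal, and the least number of rows is
\[\max\Big\{1,\ \frac a{bd},\ \frac b{ad},\ \frac d{ab},\ \frac{abd}{n^2}\Big\}\]
up to an absolute constant factor. The \emph{greatest} number of rows of a constituent of $\chi_\lambda\chi_\mu$ was found by Dvir \cite{Dv}. For $k=3$, the hardness result of \cite{IMW} shows that no formula computable in polynomial time can give the least number exactly, unless $\mathrm P=\mathrm{NP}$.

Write $\nu[x]=\nu_1+\cdots+\nu_x$. Call two partitions $\nu,\xi$ of $n$ \emph{$A$-close} if $\nu[x]\leq\xi[Ax]$ and $\xi[x]\leq\nu[Ax]$ for all $x\geq1$.

\begin{corollary}\label{kronecker}
There is an absolute constant $A$ with the following property. If $\chi_\nu\in c(\chi_\lambda\chi_\mu)$, then $\Delta(\lambda,\mu,\nu)\leq1$. If $\Delta(\lambda,\mu,\nu)\leq1$, then there is some $\chi_\xi\in c(\chi_\lambda\chi_\mu)$ with $\xi$ $A$-close to $\nu$ and $\xi'$ $A$-close to $\nu'$.
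\end{corollary}

For covering numbers we take all boxes in the same diagram $\lambda$. Call a coupling \emph{$(a,b)$-spread} if, for all $S$ and $z$,
\[
n\,\bP(W_S=z)\leq\begin{cases}a&\text{if $|S|$ is even,}\\ b&\text{if $|S|$ is odd.}\end{cases}
\]
Let $L(\lambda)$ be the least $k$ such that there is an $(a,b)$-spread coupling of $k$ boxes of $\lambda$ for all positive integers $a,b$ with $ab\geq n$.

\begin{theorem}\label{covering}
Let $n>4$ and $\chi_\lambda(1)>1$. Put $\eta=\max(\lambda_1,\lambda'_1)$ and $r=n-\eta$.
\begin{enumerate}[\rm (i)\ ]
\item For each $\eps>0$ there is a constant $C_\eps$, depending only on $\eps$, such that
\[L(\lambda)\leq e(\chi_\lambda)\leq(1+\eps)L(\lambda)+C_\eps\, n/r.\]
\item If $\eta\leq n\exp(-\sqrt{\log n})$, then $L(\lambda)\leq e(\chi_\lambda)\leq L(\lambda)+C$ for an absolute constant $C$.
\end{enumerate}
\end{theorem}

So $e(\chi_\lambda)\sim L(\lambda)$ whenever $e(\chi_\lambda)/(n/r)\to\infty$. This includes every sequence with $e(\chi_\lambda)\to\infty$ and $\eta/n$ bounded away from $1$. When $e(\chi_\lambda)=O(n/r)$, the upper bound in (i) gives only the order of magnitude. We evaluate the formula for two families, where the constants in \eqref{sellke} turn out to differ.

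\begin{corollary}\label{explicit}
Let $\lambda$ vary with $n\to\infty$.
\begin{enumerate}[\rm (i)\ ]
\item If $\ell(\lambda)=n^{o(1)}$ and $n-\lambda_1=n^{1-o(1)}$, then $e(\chi_\lambda)\sim\log n!/\log\chi_\lambda(1)$.
\item If $\lambda=\lambda'$ has $n^{o(1)}$ diagonal boxes, then $e(\chi_\lambda)\sim\frac12\log n!/\log\chi_\lambda(1)$.
\end{enumerate}
\end{corollary}

For a single set $S$, the lower bound in Theorem~\ref{products} comes from the known bound on Kronecker coefficients by $0$--$1$ arrays; see \cite[\S2]{IMW} and the references there. The new point is that one coupling serves for all $S$ at once. The upper bounds use the semigroup property, in the manner of \cite{LS,Se,Mi}, together with the theorem of Kumar and Mathieu \cite{Ku,Ma}.

\section{Notation, basic lemmas, and remarks}
A box $(u,v)$ lies in row $u$ and column $v$. As in \cite{Mi}, $\lambda+\mu$ is the sum row by row, and $\lambda+'\mu=(\lambda'+\mu')'$ is the union of the rows. We write $\varphi\preceq\psi$ for $c(\varphi)\subseteq c(\psi)$, and $\varphi\circ\psi$ for the character of $S_{l+m}$ induced from the character $\varphi\boxtimes\psi$ of $S_l\times S_m$. A \emph{Young subgroup} is the product of the symmetric groups on the parts of a set partition. The permutation character on the cosets of a Young subgroup with orbit sizes $\alpha$ is $\sigma_\alpha$. Implied constants are absolute unless marked with a subscript.

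Let $\pi_D$ be the permutation character of a symmetric group on the colorings of its points with $D$ colors. Its constituents are the $\chi_\nu$ with $\ell(\nu)\leq D$, and
\begin{equation}\label{pi}
 \pi_D\pi_{D'}=\pi_{DD'},\qquad (\varphi\circ\psi)\pi_D=(\varphi\pi_D)\circ(\psi\pi_D).
\end{equation}
The condition $\ell(\varphi)\leq D$ is equivalent to $1\preceq\varphi\pi_D$. It is also equivalent to $\varphi$ containing $1$ on some Young subgroup with at most $D$ orbits.

We shall often use the following consequence of Mackey's formula. If $\varphi_i$ is a character of $H_i\leq K_i\leq S_n$, then
\begin{equation}\label{mackey}
 1\preceq\prod_i\varphi_i\ \text{ on }\bigcap_i H_i\quad\Longrightarrow\quad 1\preceq\prod_i\varphi_i^{K_i}\ \text{ on }\bigcap_i K_i.
\end{equation}
We also recall that the constituents of $\chi_{\nu^1}\circ\cdots\circ\chi_{\nu^m}$ lie between $\nu^1+'\cdots+'\nu^m$ and $\nu^1+\cdots+\nu^m$ in the dominance order.

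The first lemma is the semigroup property of \cite{CHM}, in the form given in \cite{LS,Se}.

\begin{lemma}\label{semigroup}
Suppose $1\preceq\prod_i\chi_{\lambda^i}$ and $1\preceq\prod_i\chi_{\mu^i}$. Let $\nu^i=\lambda^i+'\mu^i$ for an even number of indices $i$, and $\nu^i=\lambda^i+\mu^i$ for the others. Then $1\preceq\prod_i\chi_{\nu^i}$.
\end{lemma}

The second is the Parthasarathy--Ranga Rao--Varadarajan conjecture for general linear groups, proved in \cite{Ku,Ma}. The case of several summands follows from the case of two by induction. A bar denotes decreasing rearrangement.

\begin{lemma}\label{prv}
If $x=x^1+\cdots+x^m$, where the $x^j$ are finite sequences of non-negative integers, then $\chi_{\overline x}\preceq\chi_{\overline{x^1}}\circ\cdots\circ\chi_{\overline{x^m}}$.
\end{lemma}

Call two lists of non-negative reals \emph{$D$-linked} if they are the row sums and the column sums of a non-negative matrix with at most $D$ nonzero entries in each row and column. If $x,y$ are $D$-linked by $(p_{ij})$ and $y,z$ are $D'$-linked by $(q_{jl})$, then $x,z$ are $DD'$-linked by the matrix $(\sum_{j:y_j>0}p_{ij}q_{jl}/y_j)$.

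\begin{lemma}\label{linked}
If the partitions $\lambda$ and $\mu$ are $D$-linked, then $\chi_\mu\preceq\chi_\lambda\pi_D$.
\end{lemma}

\begin{proof}
Transportation polytopes with integer margins have integer vertices, so the linking matrix can be taken integral without enlarging its support. By K\H onig's edge-coloring theorem, it is a sum of $D$ matrices with at most one nonzero entry in each row and column. Let $\nu^j$ be the partition formed by the entries of the $j$th summand. By Lemma~\ref{prv}, both $\chi_\lambda$ and $\chi_\mu$ occur in $\chi_{\nu^1}\circ\cdots\circ\chi_{\nu^D}$. If $H$ is the corresponding Young subgroup, then $\chi_\mu\preceq((\chi_\lambda)_H)^{S_n}=\chi_\lambda 1_H^{S_n}\preceq\chi_\lambda\pi_D$.
\end{proof}

\begin{lemma}\label{close}
For each $A$ there is a $D$ such that $\chi_\mu\preceq\chi_\lambda\pi_D$ whenever $\lambda$ and $\mu$ are $A$-close.
\end{lemma}

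\begin{proof}
Put $y_a=\lambda_{2^a}$. For $2^a\leq u<2^{a+1}$, split $\lambda_u$ into $\lambda_u-y_{a+1}$, which we put in a list $\Lambda_a$, and $y_{a+1}$, which we put in $\Lambda_{a+1}$. Then $\Lambda_a$ has $N_a$ entries, where $N_0=1$ and $N_a=3\cdot2^{a-1}$ for $a\geq1$. For $a\geq1$, all entries are at most $y_a$, and at least a third of them equal $y_a$. So no entry of $\Lambda_a$ exceeds $3m$, where $m$ is the mean of $\Lambda_a$.

Order $\Lambda_a$ greedily: after $j$ entries, take next an entry $\leq m$ if the sum so far is at least $jm$, and an entry $\geq m$ otherwise. The $j$th partial sum then lies in $[(j-1)m,(j+2)m]$. Lay the entries end to end as intervals, and record their overlaps with the intervals $[(i-1)m,im]$. This shows that $\Lambda_a$ is $4$-linked to the constant list of length $N_a$ with the same sum. Hence $\lambda$ is $8$-linked to the concatenation $\hat\lambda$ of these constant lists.

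The total $T_a$ of $\Lambda_0,\ldots,\Lambda_a$ satisfies
\[\lambda[2^a-1]\leq T_a\leq\lambda[2^{a+1}-1].\]
Define $\hat\mu$ and $T^*_a$ from $\mu$ in the same way, put $T_{-1}=T^*_{-1}=0$, and take $s$ with $2^s\geq A$. Closeness gives $T_a\leq T^*_{a+s+1}$ and $T^*_a\leq T_{a+s+1}$. So $[T_{a-1},T_a]$ and $[T^*_{b-1},T^*_b]$ overlap in positive length only if $|a-b|\leq s+1$. Divide each such overlap into $N_a$ equal intervals and also into $N_b$ equal intervals, and record the lengths of their intersections. Since $N_a/N_b$ and $N_b/N_a$ are bounded in terms of $A$, this shows that $\hat\lambda$ and $\hat\mu$ are $O_A(1)$-linked. Now apply Lemma~\ref{linked}.
\end{proof}

From now on, $C_1$ denotes the value of $D$ in Lemma~\ref{close} for $A=96$.

We have not tried to make the constants small. It would be interesting to know whether $\chi_\nu\in c(\chi_\lambda\chi_\mu)$ as soon as $\Delta(\lambda,\mu,\nu)$ is below some positive absolute constant, and to find the asymptotics of $e(\chi_\lambda)$ in the range $e(\chi_\lambda)=O(n/r)$.

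\section{Proof of Theorem 1.1}
We start with the lower bound.

\begin{lemma}\label{pauli}
If $1\preceq\chi_{\lambda^1}\cdots\chi_{\lambda^k}$, then $\Delta(\lambda^1,\ldots,\lambda^k)\leq1$.
\end{lemma}

\begin{proof}
We work with real orthogonal representations. The permutation module $M^\lambda$ has an orthonormal basis consisting of the maps on $\{1,\ldots,n\}$ that take each value $u$ exactly $\lambda_u$ times. A basis vector of a tensor product of such modules is a map from $\{1,\ldots,n\}$ to tuples of integers.

Suppose that a unit vector in such a product transforms by $\sgn$. The squares of its coordinates define a random map whose distribution is $S_n$-invariant. This map is injective, because a non-injective map is fixed by a transposition. Therefore
\begin{equation}\label{exclusion}
 \text{its value at $n$ is a uniform element of its $n$-element image.}
\end{equation}

Let $V$ afford $\chi_\lambda$. Embed $V$ isometrically in $M^\lambda$, and let $P_u$ be the compression to $V$ of the orthogonal projection onto the span of the maps with value $u$ at $n$. Define $Q_v$ in the same way from an embedding of $V$ in $M^{\lambda'}\otimes\sgn$. These operators are positive semidefinite, satisfy $\sum_uP_u=\sum_vQ_v=1$, and commute with $S_{n-1}$. The restriction of $V$ to $S_{n-1}$ is multiplicity free, so $P_u$ and $Q_v$ are scalar on each of its constituents. Hence $P_uQ_v$ is positive semidefinite.

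We claim that
\begin{equation}\label{trace}
 \frac{\tr(P_uQ_v)}{\dim V}=\begin{cases}1/n&\text{if $(u,v)$ is a box of $\lambda$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The left side is $\langle\omega,(P_u\otimes Q_v)\omega\rangle$, where $\omega$ is an invariant unit vector in $V\otimes V$. The two embeddings take $\omega$ to a unit vector in $M^\lambda\otimes M^{\lambda'}$ that transforms by $\sgn$. The left side of \eqref{trace} is thus the probability that the associated random map has value $(u,v)$ at $n$. The image of this map is a set of pairs with row counts $\lambda$ and column counts $\lambda'$, and the diagram of $\lambda$ is the only such set. So \eqref{trace} follows from \eqref{exclusion}.

Now let $V_i$ afford $\chi_{\lambda^i}$, with operators $P^i_u$ and $Q^i_v$, and let $y$ be an invariant unit vector in $V_1\otimes\cdots\otimes V_k$. Define a probability distribution by
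\[\bP\big(B_i=(u_i,v_i)\text{ for all }i\big)=\Big\langle y,\Big(\bigotimes_i P^i_{u_i}Q^i_{v_i}\Big)y\Big\rangle.\]
If $T$ is an operator on the factor $V_i$ alone, then averaging over $S_n$ gives $\langle y,Ty\rangle=\tr T/\dim V_i$. By \eqref{trace}, we have therefore defined a coupling.

Let $|S|$ be odd. Then
\[\bP(W_S=z)=\Big\langle y,\Big(\bigotimes_{i\in S}Q^i_{z_i}\otimes\bigotimes_{i\notin S}P^i_{z_i}\Big)y\Big\rangle.\]
Use the second embedding for $i\in S$ and the first for $i\notin S$. This takes $y$ to a unit vector that transforms by $\sgn$ in a product of permutation modules. So $\bP(W_S=z)\leq1/n$ by \eqref{exclusion}.
\end{proof}

For the upper bound we cut the diagrams into pieces. A \emph{frame} is a pair $(h,w)$ of powers of $2$, possibly equal to $1$. A partition \emph{fits} the frame if it has at most $h$ rows and at most $w$ columns. A \emph{block} is a set $E$ of boxes, together with a frame $(h,w)$, such that $E$ meets at most $h$ rows and at most $w$ columns and $|E|\geq hw/16$. The numbers of boxes of $E$ in the various rows form a partition $\beta(E)$, which fits the frame. Any nonempty part of a row is a block with $h=1$, and any nonempty part of a column is a block with $w=1$.

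\begin{lemma}\label{blocks}
Every diagram $\lambda$ can be divided into blocks $E_1,\ldots,E_m$ such that
\[\chi_{\beta(E_1)}\circ\cdots\circ\chi_{\beta(E_m)}\preceq\chi_\lambda\pi_{C_1}.\]
\end{lemma}

\begin{proof}
Among the boxes of $\lambda$ whose two coordinates are powers of $2$, let $(p_1,q_1),\ldots,(p_m,q_m)$ be those that are maximal coordinatewise. Order them so that the $p_a$ strictly increase and the $q_a$ strictly decrease. Put $(h_a,w_a)=(2p_a,2q_a)$.

Assign to $E_a$ the boxes $(u,v)$ with $p_a/2<u\leq p_a$ and $q_a/2<v\leq q_a$. These sets are disjoint and have at least $h_aw_a/16$ boxes each. Every remaining box $(u,v)$ has $u\leq h_a$ and $v\leq w_a$ for some $a$, and we assign it to such an $E_a$. Then $E_a$ is a block with frame $(h_a,w_a)$. Write $\beta^a=\beta(E_a)$. By Lemma~\ref{prv}, $\chi_\lambda$ occurs in $\chi_{\beta^1}\circ\cdots\circ\chi_{\beta^m}$.

Let $\xi^+=\beta^1+\cdots+\beta^m$ and $\xi^-=\beta^1+'\cdots+'\beta^m$, and fix $x\geq1$. The $\beta^a$ with $h_a\leq32x$ have at most $64x$ rows altogether. If $b$ is the first index with $h_b>32x$, then
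\[\sum_{a\geq b}\beta^a[x]\leq2xw_b\leq\frac{32x}{h_b}|\beta^b|\leq\beta^b[32x].\]
Whether or not there is such an index, it follows that $\xi^+[x]\leq\xi^-[96x]$. So any two constituents of $\chi_{\beta^1}\circ\cdots\circ\chi_{\beta^m}$ are $96$-close, and Lemma~\ref{close} applies.
\end{proof}

We fix one such division for each $\lambda$ and call its blocks \emph{standard}.

\begin{lemma}\label{shelves}
Let $E$ be a block with frame $(h,w)$. Let $\nu^1,\ldots,\nu^m$ be partitions of total size $|E|$, where $\nu^j$ fits a frame $(h_j,w_j)$ with $h_j\leq h$, $w_j\leq w$ and $h_jw_j\leq2|\nu^j|$. Then $\chi_{\nu^1}\circ\cdots\circ\chi_{\nu^m}$ has a constituent $\chi_\gamma$ with $\chi_\gamma\preceq\chi_{\beta(E)}\pi_{C_1}$. If $h=1$ or $w=1$, we may take $\gamma=\beta(E)$.
\end{lemma}

\begin{proof}
The last assertion is clear. In general, take the frames of each given height in order of decreasing width, and put them on shelves of width $w$. The widths are powers of $2$, so for each height all shelves but the last are exactly full. Combine the $\nu^j$ on each shelf using $+$, and combine the shelves using $+'$. By Lemma~\ref{prv}, the result $\gamma$ labels a constituent.

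The full shelves have total height at most $2|E|/w\leq2h$. The others have distinct heights, which add up to less than $2h$. So $\gamma$ and $\beta(E)$ both fit $(4h,w)$. Any partition $\xi$ of $|E|$ that fits $(4h,w)$ satisfies
\[\xi[x]\leq\min(|E|,xw)\leq\xi[64x],\]
because $|E|\geq hw/16$. Hence $\gamma$ and $\beta(E)$ are $64$-close, and Lemma~\ref{close} applies.
\end{proof}

The \emph{capacity} of a list of frames $(h_1,w_1),\ldots,(h_k,w_k)$ is
\[\min_{|S|\text{ odd}}\ \prod_{i\in S}w_i\prod_{i\notin S}h_i.\]
The next lemma is related to the description of the convex hull of the even $0$--$1$ vectors by odd-set inequalities \cite{Je}.

\begin{lemma}\label{atoms}
Let $M$ and $D$ be positive integers. Suppose that $M\leq h_iw_i$ for all $i$, and that $M$ is at most $D$ times the capacity. Then there are partitions $\nu^i$ of $M$, fitting frames $(h_i^*,w_i^*)$ with $h_i^*\leq h_i$, $w_i^*\leq w_i$ and $h_i^*w_i^*\leq2M$, such that
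\[1\preceq\pi_{2D}\,\chi_{\nu^1}\cdots\chi_{\nu^k}.\]
\end{lemma}

\begin{proof}
Let $m=\lceil\log_2M\rceil$, $a_i=\log_2h_i$ and $b_i=\log_2w_i$. Since $a_i+b_i\geq m$, there are $k\times m$ matrices of zeros and ones with at most $a_i$ ones and at most $b_i$ zeros in row $i$. Choose one in which the number $q$ of columns with odd sum is least. We claim that $2^q\leq2D$.

This is clear for $q\leq1$, so let $q\geq2$. If two odd columns differ in some row, then exchanging their entries in that row lowers $q$. So all odd columns are the indicator vector of one odd set $S$.

Suppose that an even column differs from this vector in three or more rows. Exchange its entry in one of these rows with that of an odd column. This preserves $q$ but produces two different odd columns, which we have just seen to be impossible. So each even column differs from the indicator vector of $S$ in exactly one row.

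Finally, changing a single entry of an odd column must violate a row condition. So row $i$ has exactly $b_i$ zeros for $i\in S$, and exactly $a_i$ ones for $i\notin S$. Counting the entries that disagree with the indicator vector of $S$, we get
\[\sum_{i\in S}b_i+\sum_{i\notin S}a_i=m-q.\]
Hence $2^{m-1}<M\leq D\,2^{m-q}$, which proves the claim.

Add a row $0$ to the matrix so that all columns become even. Start with $k+1$ copies of the partition $(1)$. For each column in turn, add the $i$th partition to itself, using $+'$ if the entry in row $i$ is one and $+$ if it is zero. By Lemma~\ref{semigroup}, we obtain rectangles $R_0,\ldots,R_k$ of size $2^m$ with $1\preceq\prod_i\chi_{R_i}$. Here $R_0$ has $2^q\leq2D$ rows, and $R_i$ fits $(h_i,w_i)$ for $i\geq1$. Restricting to $S_M$ gives partitions $\nu^i\subseteq R_i$ of $M$ with $1\preceq\prod_{i=0}^k\chi_{\nu^i}$. Take $(h_i^*,w_i^*)$ to be the dimensions of $R_i$.
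\end{proof}

Now suppose that each of $\lambda^1,\ldots,\lambda^k$ is divided into blocks. A \emph{type} is a tuple $\tau=(E_1,\ldots,E_k)$ with $E_i$ a block of $\lambda^i$, and $\capa(\tau)$ is the capacity of its frames. A \emph{fractional $D$-filling} is a non-negative function $f$ on types such that $f(\tau)\leq D\capa(\tau)$ and
\[\sum_{\tau:\,E_i=E}f(\tau)=|E|\quad\text{for each $i$ and each block $E$ of $\lambda^i$.}\]
A \emph{$D$-filling} is an assignment of types to the points $1,\ldots,n$ whose counting function has these properties.

\begin{lemma}\label{rounding}
If there is a fractional $D$-filling $f$, then there is a $(\lceil D\rceil+4k^2)$-filling. It is obtained from a list of $n$ types in the support of $f$ by replacing some blocks with others, each block of each $\lambda^i$ being replaced at most $2k$ times.
\end{lemma}

\begin{proof}
The theorem of Beck and Fiala \cite{BF} states the following. If each of finitely many reals occurs in at most $t$ given sums, then each can be rounded up or down to an integer so that every sum changes by less than $t$. Apply this, with $t=k+1$, to the sums in the definition of a filling and to the total $\sum f=n$.

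Regard the result as a list of types, and delete or add at most $k$ types from the support of $f$ to make its length $n$. Each block $E$ now occurs $|E|$ times up to an error of at most $2k$. In each position, replace blocks that occur too often with blocks that occur too rarely, until there is no error. Each block is removed or inserted at most $2k$ times. So a type $\tau$ ends up occurring at most $f(\tau)+1+k+2k^2\leq(D+4k^2)\capa(\tau)$ times.
\end{proof}

\begin{proposition}\label{filling}
Suppose given a $D$-filling, with $D$ an integer. Let $H_i$ be the Young subgroup whose orbits are the sets of points with the same $i$th block. For each $i$ and each block $E$ of $\lambda^i$ there is a partition $\gamma(E)$ with $\chi_{\gamma(E)}\preceq\chi_{\beta(E)}\pi_{C_1}$, such that the characters $\varphi_i=\boxtimes_E\,\chi_{\gamma(E)}$ of the groups $H_i$ satisfy
\[1\preceq\pi_{2D}\,\varphi_1\cdots\varphi_k\quad\text{on }H_1\cap\cdots\cap H_k.\]
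If the frame of $E$ has a side equal to $1$, then $\gamma(E)=\beta(E)$.
\end{proposition}

\begin{proof}
For each type $\tau$ that occurs, apply Lemma~\ref{atoms} with $M$ equal to the number of points of type $\tau$. Call the resulting partitions $\nu^{i,\tau}$. For a block $E$ of $\lambda^i$, apply Lemma~\ref{shelves} to the $\nu^{i,\tau}$ with $E_i=E$, and call the result $\gamma(E)$.

The orbits of $\bigcap H_i$ are the sets of points with the same type. By Frobenius reciprocity, the restriction of $\varphi_i$ to this group contains $\boxtimes_\tau\,\chi_{\nu^{i,\tau}}$. The assertion now follows from Lemma~\ref{atoms}, one orbit at a time.
\end{proof}

If the blocks $E_1,\ldots,E_m$ are the standard blocks of a partition $\lambda$, then \eqref{pi} and Lemma~\ref{blocks} give
\begin{equation}\label{reassemble}
 \chi_{\gamma(E_1)}\circ\cdots\circ\chi_{\gamma(E_m)}\preceq\chi_\lambda\pi_{C_1^2}.
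\end{equation}
Combining this with Lemma~\ref{rounding}, Proposition~\ref{filling} and \eqref{mackey}, we find that a fractional $D$-filling for the standard blocks implies
\begin{equation}\label{upper}
 \ell(\chi_{\lambda^1}\cdots\chi_{\lambda^k})\leq2(\lceil D\rceil+4k^2)\,C_1^{2k}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem 1.1}]
Let $\chi_\nu$ be a constituent of the product. Apply Lemma~\ref{pauli} to $\lambda^1,\ldots,\lambda^k,\nu$, and forget the box of $\nu$. Summing over the rows of $\nu$ gives $n\,\bP(W_S=z)\leq\ell(\nu)$ for every odd $S\subseteq\{1,\ldots,k\}$. This is the lower bound.

For the upper bound, take an optimal coupling and the standard blocks, and put
\[f(E_1,\ldots,E_k)=n\,\bP(B_1\in E_1,\ldots,B_k\in E_k).\]
On this event $W_S$ takes at most $\prod_{i\in S}w_i\prod_{i\notin S}h_i$ values, where $(h_i,w_i)$ is the frame of $E_i$. So $f$ is a fractional $\Delta$-filling, and \eqref{upper} applies.
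\end{proof}

\begin{proof}[{\bf Proof of Corollary 1.2}]
The first assertion is Lemma~\ref{pauli}. If $\Delta\leq1$, then $\ell(\chi_\xi\chi_\nu)\leq A$ for some $\chi_\xi\in c(\chi_\lambda\chi_\mu)$, where $A=\lceil C^3\rceil$. So $\chi_\xi$ and $\chi_\nu$ occur in a common product $\chi_{\alpha^1}\circ\cdots\circ\chi_{\alpha^A}$, some of whose factors may be empty. Then $\xi[x]\leq\sum_j\alpha^j[x]\leq\nu[Ax]$, and likewise with $\xi$ and $\nu$ exchanged. The same argument applies to the conjugates, because $\chi_{\xi'}\chi_{\nu'}=\chi_\xi\chi_\nu$.
\end{proof}

\section{Proof of Theorem 1.3}
Throughout this section $\chi=\chi_\lambda$ is nonlinear and $n>4$. Neither $e(\chi_\lambda)$ nor $L(\lambda)$ changes when $\lambda$ is conjugated, so we assume $\eta=\lambda_1$. Put $\rho=r/n$, and let $m_d$ be the number of boxes $(u,v)$ of $\lambda$ with $u,v\geq d$.

By \eqref{pi}, if $\ell(\chi_\mu\chi^k)\leq D$ for all $\mu$, and $\pi_d\preceq\chi^t$ with $d\geq2$, then
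\begin{equation}\label{finish}
 e(\chi)\leq k+t\,\lceil\log D/\log d\rceil.
\end{equation}
The next lemma supplies the exponents $t$.

\begin{lemma}\label{catalyst}
\begin{enumerate}[\rm (a)]
\item If $d\geq3$ and $m_d>0$, then $\pi_d\preceq\chi^t$ for some $t=O(n/m_d)$.
\item We have $\pi_{\lceil1/\rho\rceil}\preceq\chi^t$ for some $t=O(1/\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the $d\times d$ square, and let $N$ be the number of boxes of $\lambda$ with both coordinates divisible by $d$. Then $N\geq m_d/d^2$. Cut $\lambda$ into strips of $d$ columns, and cut each strip into groups of $d$ rows. This expresses $\lambda$, using $+$ and $+'$, in terms of $N$ copies of $Q$ and some other partitions. An even power of an irreducible character contains $1$. So for even $t_0$, Lemma~\ref{semigroup} gives
\begin{equation}\label{squares}
 \chi_{\nu^1},\ldots,\chi_{\nu^N}\preceq\chi_Q^{t_0}\quad\Longrightarrow\quad\chi_{\nu^1+\cdots+\nu^N+(n-Nd^2)}\preceq\chi^{t_0}.
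\end{equation}

(a) The hook formula gives $\log\chi_Q(1)\gg d^2\log d$. So by \eqref{sellke} there is an absolute even constant $t_0$ such that $\chi_Q^{t_0}$ contains every irreducible character of $S_{d^2}$.

Let $\mu$ be a partition of $n$ with $\ell(\mu)\leq d$. Sort its columns into at most $2n/d^2+1$ groups of at most $d^2$ boxes each. Taking $N$ groups at a time, write $\mu=\mu^1+\cdots+\mu^s$ with $s=O(n/m_d)$. After padding each group with a row, \eqref{squares} shows that $\mu^j+(n-|\mu^j|)$ labels a constituent of $\chi^{t_0}$. By Lemma~\ref{semigroup}, the product of these $s$ constituents contains $\chi_\mu$. Since $1\preceq\chi^{t_0}$, one exponent $t$ serves for all $\mu$.

(b) We first show that
\begin{equation}\label{tworow}
 \chi_{(n-j,j)}\preceq\chi^8\quad\text{for }0\leq j\leq\lceil r/8\rceil.
\end{equation}
Suppose $m_2\geq r/4$, and take $d=2$, so that $2N\geq\lceil r/8\rceil$. Since $\chi_{(2,2)}^2$ contains $\chi_{(4)}$ and $\chi_{(2,2)}$, \eqref{squares} gives $\chi_{(n-j,j)}\preceq\chi^2$ for all even $j\leq2N$. Also $\sigma_{(n-1,1)}\preceq\chi^6$, by \cite[Lemmas 3.3 and 3.4]{Mi} for $n>6$ and by \cite[Theorem 1.1]{Mi} for $n\leq6$. Multiplying by $\sigma_{(n-1,1)}$ moves one box, so \eqref{tworow} follows.

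Suppose $m_2<r/4$. Then $\lambda=(\lambda_1,1^b)+'\xi$ for some $\xi$, where $r/2<b<\lambda_1$. The character $\psi$ of the hook $(\lambda_1,1^b)$ is the $b$th exterior power of the standard character of $S_m$, where $m=\lambda_1+b$. For $1\leq j\leq b$, its restriction to $S_j\times S_{m-j}$ is therefore a sum of $2j$ distinct irreducible characters. So $\langle\psi^2,\sigma_{(m-j,j)}\rangle=2j$. Taking differences, we see that $\chi_{(m-j,j)}\preceq\psi^2$ for $0\leq j\leq b$. Lemma~\ref{semigroup} now gives \eqref{tworow}.

By \eqref{tworow}, $\sigma_{(n-j,j)}\preceq\chi^8$ for $j\leq\lceil r/8\rceil$. Let $\ell(\mu)\leq\lceil1/\rho\rceil$, and split the parts of $\mu$ into $O(1/\rho)$ pieces $j$ of size at most $\lceil r/8\rceil$. The product of the corresponding $\sigma_{(n-j,j)}$ contains $\sigma_\mu$, and hence $\chi_\mu$. This proves (b).
\end{proof}

When $\lambda$ has long rows or columns, a loss of $C^k$ is too expensive. The next two lemmas allow us to lose a constant factor only for the boxes that lie outside these rows and columns.

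\begin{lemma}\label{padding}
Let $0<\eps\leq1/2$, and let $\kappa$ be a set of $\theta n$ boxes of $\lambda$. Put
\[k'=k+2\lceil\eps k\rceil,\qquad J=\lfloor2\theta k'/\eps\rfloor+2.\]
If there is an $(a,b)$-spread coupling of $k$ boxes with $a,b\geq1$, then there is an $(a/\eps,b/\eps)$-spread coupling of $k'$ boxes that is invariant under permuting the positions and never has more than $J$ of its boxes in $\kappa$.
\end{lemma}

\begin{proof}
Condition on the event that at most $\theta k/\eps$ of the boxes lie in $\kappa$. This event has probability at least $1-\eps$. Let $p$ be the average of the $k$ resulting marginal distributions, so that $kp\leq k'/n$. Put $s=\lceil\eps k\rceil$ and $q=(k'/n-kp)/(2s)$. Then $q$ is a probability distribution on the boxes, and $q\leq1/(\eps n)$.

Lay the masses of $q$ around a circle of length $1$, with those of $\kappa$ consecutive. Choose $s$ equally spaced points with a uniformly random offset. This gives $s$ boxes, each with distribution $q$, of which at most $s\,q(\kappa)+1$ lie in $\kappa$. Append each of them twice to the tuple. At most $\theta k/\eps+\theta k'+2$ of the $k'$ boxes then lie in $\kappa$.

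If $S$ contains exactly one position of some appended pair, then $W_S$ determines that box, so $n\,\bP(W_S=z)\leq1/\eps$. Otherwise $S$ meets the first $k$ positions in a set of the same parity as $S$, and the original bound holds up to the factor $1/(1-\eps)\leq1/\eps$. Finally, permute the positions at random. This preserves the bounds and makes every marginal uniform.
\end{proof}

\begin{lemma}\label{absorb}
Let $\psi$ be a character of a Young subgroup $G$ of $S_n$, and let $U$ be a $G$-stable set of points. Let $\ell(\alpha)\leq d$, and let $\varphi$ be a character of $S_{|U|-|\alpha|}$. Regard characters of $S_U$ as characters of $G$. If $1\preceq\psi\cdot(\sigma_\alpha\circ\varphi)$ on $G$, then $1\preceq\psi\cdot(\chi_\alpha\circ\varphi)$ on a Young subgroup $G'\leq G$ with at most $d^2$ more orbits than $G$.
\end{lemma}

\begin{proof}
By Mackey's formula there is a set $R\subseteq U$ of size $|\alpha|$ such that $1\preceq\psi\cdot(\sigma_\alpha\boxtimes\varphi)$ on the stabilizer $G_R$ of $R$ in $G$. Let $R_1,\ldots,R_N$ be the orbits of $G_R$ in $R$. Then, on $G_R$, the characters $\psi\varphi$ and $\sigma_\alpha$ have a common constituent $\boxtimes_j\,\chi_{\nu^j}$ with $|\nu^j|=|R_j|$. By Young's rule, $\alpha=\sum_jx^j$, where $x^j$ is a weight of the irreducible $\mathrm{GL}_d$-module with highest weight $\nu^j$.

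Let $\Pi(\nu)\subseteq\mathbb R^d$ be the convex hull of the rearrangements of $\nu$. Then $\alpha\in\sum_j\Pi(\nu^j)$. The Shapley--Folkman lemma \cite{St} says that a point in a sum of polytopes in $\mathbb R^d$ is a sum of points of these polytopes, all but at most $d$ of which are vertices. So we can choose the $x^j\in\Pi(\nu^j)$ anew in such a way that $x^j$ is a rearrangement of $\nu^j$ for all $j$ outside a set $I$ of size at most $d$.

The vector $\sum_{j\in I}x^j$ is then an integer point of $\Pi(\sum_{j\in I}\nu^j)$. Hence it is a weight of the module with highest weight $\sum_{j\in I}\nu^j$, and so of the tensor product of the modules with highest weights $\nu^j$, $j\in I$. We may therefore assume that $x^j$ is again a weight for $\nu^j$ when $j\in I$.

For $j\in I$, cut $R_j$ into sets of sizes $x^j_1,\ldots,x^j_d$. Let $G'$ be the subgroup of $G$ preserving all these sets. By Young's rule, $\psi\varphi$ contains $\boxtimes_{j\notin I}\,\chi_{\nu^j}\boxtimes1$ on $G'_R$. So does $\chi_\alpha$, by Lemma~\ref{prv} applied to the $x^j$ with $j\notin I$ and to the individual coordinates of the other $x^j$. Thus $1\preceq\psi\cdot(\chi_\alpha\boxtimes\varphi)$ on $G'_R$, and \eqref{mackey} completes the proof.
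\end{proof}

Multiplying by the sign character of $S_U$ gives the same statement with $\sgn\cdot\sigma_\alpha$ and $\chi_{\alpha'}$ in place of $\sigma_\alpha$ and $\chi_\alpha$.

\begin{proof}[{\bf Proof of Theorem 1.3}]
Given $ab\geq n$, choose a partition $\mu$ of $n$ with at most $a$ columns and at most $b$ rows. Apply Lemma~\ref{pauli} to $\mu$ and $e(\chi)$ copies of $\lambda$. Summing over the columns of $\mu$ when $|S|$ is even, and over its rows when $|S|$ is odd, we get an $(a,b)$-spread coupling. So $L(\lambda)\leq e(\chi)$.

From now on let $k=L(\lambda)$, and let $\mu$ be any partition of $n$. Divide $\mu$ into its standard blocks, and divide $\lambda$ into blocks in any way. For a block $E_0$ of $\mu$ with frame $(h,w)$, take an $(\lceil n/h\rceil,h)$-spread coupling and put
\begin{equation}\label{array}
 f(E_0,E_1,\ldots,E_k)=|E_0|\,\bP(B_1\in E_1,\ldots,B_k\in E_k).
\end{equation}
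Since $|E_0|\leq\min(n,hw)$, the number $|E_0|\,\bP(W_S=z)$ is at most $2w$ for even $S$ and at most $h$ for odd $S$. So $f$ is a fractional $2$-filling for $\mu,\lambda,\ldots,\lambda$. Using the standard blocks of $\lambda$, we get $\log\ell(\chi_\mu\chi^k)=O(k)$ from \eqref{upper}. Then \eqref{finish} and Lemma~\ref{catalyst}(a) give
\begin{equation}\label{deep}
 e(\chi)\leq k+O\Big(\frac n{m_d}\Big(1+\frac k{\log d}\Big)\Big)\quad\text{if $d\geq3$ and $m_d>0$.}
\end{equation}

For (ii) we may assume that $n$ is large. Take $d=\lfloor n/(4\eta)\rfloor$. Then $m_d\geq n-2d\eta\geq n/2$ and $\log d\gg\sqrt{\log n}$. The hook formula gives $\chi(1)\geq n!/(2\eta)^n$, so $k\leq e(\chi)=O(\sqrt{\log n})$ by \eqref{sellke}. Now (ii) follows from \eqref{deep}.

For (i), it is enough to prove that
\begin{equation}\label{goal}
 e(\chi)\leq(1+O(\eps))k+O_\eps(1/\rho)\quad\text{for }0<\eps\leq1/4.
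\end{equation}
Put $\rho_0=\exp(-1/\eps^2)$. Let $\delta>0$ be small in terms of $\eps$, as specified in Case~B below, and let $d\geq3$ be the least integer with $\log d\geq1/(\eps\delta)$. If $m_d\geq\delta n$, then \eqref{goal} follows from \eqref{deep}. Two cases remain. In each we single out a part $\kappa$ of $\lambda$, which is itself a translated Young diagram.

\smallskip
\emph{Case A: $\rho\leq\rho_0$.} Let $\kappa$ consist of all rows but the first. The blocks of $\lambda$ will be the first row and the standard blocks of $\kappa$.

\emph{Case B: $\rho>\rho_0$ and $m_d<\delta n$.} Let $\kappa$ consist of the boxes $(u,v)$ with $u,v>d$. The blocks of $\lambda$ will be the standard blocks of $\kappa$, the parts of the first $d$ rows to the right of column $d$, the parts of the first $d$ columns below row $d$, and the individual boxes with $u,v\leq d$. We call these last boxes \emph{corners}.
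\smallskip

In both cases, apply Lemma~\ref{padding} to the couplings in \eqref{array}. This gives a fractional $(2/\eps)$-filling $f$ for $\mu$ and $k'$ copies of $\lambda$. It is invariant under permuting the copies, and each type in its support has at most $J$ blocks in $\kappa$.

In Case A we modify $f$ once more. In a $(1,n)$-spread coupling, all $k$ boxes lie in the first row with probability at most $1/n$. So $k\geq1/(2\rho)$. As $\rho\leq\eps/16$, it follows that $k'\geq8/\eps$ and $J\leq k'/4$. For $j\leq J$, the proportion $p_j$ of $j$-element subsets of $\mathbb Z/k'\mathbb Z$ without two consecutive elements satisfies
\[p_j\geq\binom{k'-j}j\Big/\binom{k'}j\geq2^{-j}.\]
For a type with $j$ blocks in $\kappa$, replace its weight $f$ by $0$ if two of these blocks are in cyclically consecutive positions, and by $f/p_j$ otherwise. For each $E_0$, this preserves the total weight of each multiset of blocks, and the result is invariant under rotating the positions. So it is a fractional $(2^{J+1}/\eps)$-filling.

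In both cases, Lemma~\ref{rounding} now gives a $D$-filling with $D=O(2^J/\eps+k'^2)$. For $1\leq i\leq k'$, let $Y_i$ be the set of points whose $i$th block is in $\kappa$. Let $U_i$ be the set of points whose $i$th block is neither in $\kappa$ nor a corner. Let $X$ be the set of points that carry a corner, or at which a block of $\lambda$ outside $\kappa$ was replaced during the rounding. Then $|X|=O(k'^2)$ in Case A and $|X|=O(d^2k'^2)$ in Case B. A point outside $X$ lies in at most $J$ of the sets $Y_i$, and in Case A it does not lie in two consecutive ones.

Let $G$ be the Young subgroup that fixes each point of $X$ and preserves each $Y_i$. Write $\kappa_i$ for the character $\chi_\kappa$ of $S_{Y_i}$. Write $\Theta_i$ for the character of $S_{U_i}$ induced from the trivial characters on the row blocks and the sign characters on the column blocks outside $\kappa$.

Apply Proposition~\ref{filling}. Then apply \eqref{mackey}, inducing to $S_n$ for $\mu$ and to $S_{U_i}\times S_{Y_i}$ for the $i$th copy of $\lambda$. Finally apply \eqref{reassemble} to $\mu$ and to each copy of $\kappa$. The $i$th copy of $\kappa$ contributes a factor $\pi_{C_1^2}$ on the set $Y_i$ only. On $G$, the product of these factors is $\preceq\pi_{C_1^{2J}}$, because every point moved by $G$ lies in at most $J$ of the $Y_i$. Hence
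\begin{equation}\label{local}
 1\preceq\chi_\mu\,\pi_{D'}\prod_{i=1}^{k'}\Theta_i\kappa_i\quad\text{on }G,\qquad\text{where }D'=2D\,C_1^{2J+2}.
\end{equation}
It remains to replace each $\Theta_i\kappa_i$ by $\chi$.

\smallskip
\emph{Completion of Case A.} Here $\Theta_i=1$ and $|Y_i|=r$. Choose a set $Y_0$ of $r$ points disjoint from $Y_1$. For $1\leq i\leq k'$ we have $Y_{i-1}\cap Y_i\subseteq X$. Enlarge $Y_{i-1}\smallsetminus Y_i$ to a set $Z_i$ of size $r$ by adding points outside $Y_{i-1}\cup Y_i$. Put all the added points into $X$, which then has size $O(k'^3)$.

Let $G_i$ be the Young subgroup that fixes each point of $X$ and preserves each of $Y_0,\ldots,Y_i$. Then $G_{k'}\leq G$, and $G_{i-1}$ preserves $Z_i$. Since $\lambda_2\leq r\leq\lambda_1$, the skew diagram $\lambda/(r)$ is the disconnected union of a row and $\kappa$. So $\chi$ contains $1\boxtimes(1\circ\chi_\kappa)$ on $S_r\times S_{n-r}$. Taking $S_r$ to act on $Z_i$, Mackey's formula shows that $\chi$ contains, on $G_{i-1}$, the character induced from $\kappa_i$ on $G_i$.

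By Frobenius reciprocity, we can therefore replace $\kappa_i$ by $\chi$ and $G_i$ by $G_{i-1}$ in \eqref{local}, successively for $i=k',\ldots,1$. The group $G_0$ has $O(k'^3)$ orbits. Using $\log k'\leq\rho k'+\log(1/\rho)$, we obtain
\[\log\ell(\chi_\mu\chi^{k'})=O(J+\log k')=O\big(\rho k'/\eps+\log(1/\rho)\big).\]
Since $\log(1/\rho)\geq1/\eps^2$, \eqref{finish} and Lemma~\ref{catalyst}(b) give $e(\chi)\leq k'+O(\eps k'+1/\rho)$. This proves \eqref{goal} in Case A.

\smallskip
\emph{Completion of Case B.} Let $\alpha$ and $\xi$ list the sizes of the row blocks and of the column blocks. Then $\Theta_i=\sigma_\alpha\circ(\sgn\cdot\sigma_\xi)$. Apply Lemma~\ref{absorb} twice for each $i$. This replaces every $\Theta_i$ in \eqref{local} by $\chi_\alpha\circ\chi_{\xi'}$, and replaces $G$ by a Young subgroup with at most $2k'd^2$ more orbits.

Removing the corners and $\kappa$ from $\lambda$ leaves the disconnected union of $\alpha$ and $\xi'$. So $\chi$ contains $(\chi_\alpha\circ\chi_{\xi'})\boxtimes\chi_\kappa$ on $S_{U_i}\times S_{Y_i}$. Counting the orbits of $G$, we get
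\[\ell(\chi_\mu\chi^{k'})\leq D'\Big(|X|+2k'd^2+\sum_{j\leq J}\binom{k'}j\Big).\]
Here $J\leq2\delta k'/\eps+2$, and $d$ enters only through a factor $O(d^2)$. So we can choose $\delta$, in terms of $\eps$ alone, such that the logarithm of the right side is at most $\eps\rho_0k'+O_\eps(1)$. By Lemma~\ref{catalyst}(b), $\pi_2\preceq\chi^t$ with $t=O(1/\rho_0)$. Now \eqref{finish} gives $e(\chi)\leq k'+O(\eps k')+O_\eps(1)$. This proves \eqref{goal} in Case B.
\end{proof}

\section{Proof of Corollary 1.4}
In both parts, $\lambda$ has $d=n^{o(1)}$ diagonal boxes, $\eta=\lambda_1$ for large $n$, and $r=n^{1-o(1)}$. For a box $B=(u,v)$, put
\[I(B)=\log\frac n{\max(\lambda_u,\lambda'_v)},\]
and let $\mathcal H$ be the mean of $I$ over $\lambda$. The boxes outside the first row give $\mathcal H\gg r/n$.

For $u\leq d$, the hook lengths in row $u$ to the right of column $d$ have product $(\lambda_u-d)!\,n^{O(d)}$, and the same holds for columns. So the hook formula and Stirling's formula give
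\[\log\chi_\lambda(1)=n\mathcal H+O(d^2\log n)\sim n\mathcal H.\]
Put $k_0=\log n/\mathcal H$, so that $k_0\sim\log n!/\log\chi_\lambda(1)$.

Choose $\delta\to0$ so slowly that $dn^{1-\delta}\log n=o(r)$. At most $2dn^{1-\delta}$ boxes have $I>\delta\log n$. Hence $I^*=\min(I,\delta\log n)$ has mean $(1-o(1))\mathcal H$. The first row contributes at most $r/n$ to $\mathcal H$, so $\mathcal H=o(r\log n/n)$. This means that $n/r=o(k_0)$, and so the additive error in Theorem~\ref{covering}(i) is negligible.

\begin{lemma}\label{typical}
For each fixed $s>0$ there is a coupling of $(s+o(1))k_0$ boxes of $\lambda$ such that $\bP(W_S=z)\leq n^{-s}$ for all $S$ and $z$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and take $k=\lceil(1+\eps)sk_0\rceil$ independent uniform boxes. The sum of their values of $I^*$ has mean $(1+\eps-o(1))s\log n$ and variance at most $k\mathcal H\delta\log n=o(\log^2n)$. So it exceeds $s\log n+\log2$ with probability $1-o(1)$. Condition on this event.

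Before conditioning, the value of $W_S$ at a tuple $(B_1,\ldots,B_k)$ has probability at most $\exp(-\sum I(B_i))$. So after conditioning, every value has probability at most $n^{-s}$, and the marginals are at most $(1+o(1))/n$. As in Lemma~\ref{padding}, append $o(k)$ further boxes to make the average marginal uniform, and permute the positions at random. Finally let $\eps\to0$ slowly.
\end{proof}

\begin{proof}[{\bf Proof of Corollary 1.4}]
(i) Lemma~\ref{typical} with $s=1$ gives $L(\lambda)\leq(1+o(1))k_0$. Conversely, in a $(1,n)$-spread coupling the tuple of rows has entropy at least $\log n$. The row of a single box has entropy $\mathcal H+O(\ell(\lambda)^2\log n/n)\sim\mathcal H$. So $L(\lambda)\geq(1-o(1))k_0$, and Theorem~\ref{covering} applies.

(ii) The largest character degree of $S_n$ is $(n!)^{1/2-o(1)}$, and it is at most $\chi_\lambda(1)^{e(\chi_\lambda)}$. So $e(\chi_\lambda)\geq(\frac12-o(1))k_0$.

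For the upper bound, call a box \emph{wide} if it is above the diagonal and \emph{tall} if it is below, deciding by a fair coin on the diagonal. Take two independent couplings from Lemma~\ref{typical} with $s=1/4$, and one more independent uniform box. Add a last box, distributed as a uniform box conditioned to be wide or to be tall, so as to give the number of tall boxes a prescribed parity. Since $\lambda=\lambda'$, the last box is uniform. We thus have a coupling of $k=(\frac12+o(1))k_0=O(\log n)$ boxes, and $n\,\bP(W_S=z)\leq\sqrt n$ for all $S$.

Suppose that $|S|$ does not have the prescribed parity. Then some position in $S$ holds a wide box, or some position outside $S$ holds a tall box. A column contains at most $d$ boxes that can be wide, and a row contains at most $d$ that can be tall. Condition on one of the two couplings to which this position does not belong. Summing over the positions, we get
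\[\bP(W_S=z)\leq k\cdot\frac{2d}n\cdot n^{-1/4}\leq\frac1n\]
for large $n$. If $ab\geq n$, then $\max(a,b)\geq\sqrt n$, so one of the two choices of parity gives an $(a,b)$-spread coupling. Hence $L(\lambda)\leq(\frac12+o(1))k_0$, and Theorem~\ref{covering} completes the proof.
\end{proof}

\end{document}
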